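\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\title[A short proof of single generation]{A short proof of single generation for simple unital $C^*$-algebras with CPoU and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Ma: a separable simple unital tracial $C^*$-algebra with comparison is singly generated if its uniform tracial completion has complemented partitions of unity (CPoU). The real part of the generator is fixed at the start, and the imaginary part is assembled from disjoint spectral blocks. Besides standard facts, the proof uses only the definition of CPoU and single generation of von Neumann algebras. An appendix shortens OpenAI's proof of the latter for $\mathrm{II}_1$ factors.
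\end{abstract}
\maketitle

\section{Introduction}
Willig \cite[Corollary 2]{W} showed that all von Neumann algebras with separable predual are singly generated as soon as the $\mathrm{II}_1$ factors among them are. OpenAI \cite{SG} recently settled the case of $\mathrm{II}_1$ factors. Together these results give the following.

\begin{theorem}[\cite{SG,W}]\label{thm:SG}
A von Neumann algebra with separable predual has a generating pair of self-adjoint elements.
\end{theorem}

For separable simple unital $C^*$-algebras, the corresponding question was raised in \cite[Question 1.2]{TW}. The answer is negative in general \cite{ELN1}. It is positive for UHF-stable algebras \cite{OZ}, for $\mathcal Z$-stable algebras \cite{TW}, and under several comparison hypotheses \cite{BCC,ELN,Ma}. This note gives a new proof of the following result, which Ma obtained with the factor theorem of \cite{SG} as an assumption.

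\begin{theorem}[\cite{Ma}]\label{thm:main}
Let $A$ be a separable simple unital $C^*$-algebra such that $T(A)\neq\varnothing$ and, for all $x,y\in A_+$,
\begin{equation}\label{eq:comparison}
 d_\tau(x)<d_\tau(y)\ \text{ for every }\tau\in T(A)
 \quad\Longrightarrow\quad x\precsim y.
\end{equation}
Assume that its uniform tracial completion has CPoU. Then $A=C^*(g)$ for some $g\in A$.
\end{theorem}

As in \cite{Ma}, comparison is required only in $A$ and not in its matrix amplifications. Ma combines the theorem with \cite[Theorem 1.4 and Proposition 6.3]{TC} and \cite[Theorem 3.1]{R} to obtain these examples.

\begin{corollary}[\cite{Ma}]
A separable simple unital tracial $C^*$-algebra satisfying \eqref{eq:comparison} is singly generated if it has uniform property $\Gamma$, or if its extreme traces form a compact zero-dimensional space. This covers every separable tracial selfless $C^*$-algebra.
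\end{corollary}

Two earlier proofs are closest to ours. The one in \cite{Ma} perturbs a tuple of $24$ elements, first at extreme traces, then at arbitrary traces, then uniformly. It continues with a Baire argument, in two cases according to the real rank of $A$, and ends by quoting a generation criterion of Elliott, Li and Niu. Those authors prove a stronger theorem \cite{ELN}: with comparison in $A\otimes\mathcal K$, CPoU is not needed. Their proof passes through pureness, stable rank one, a unital copy of $\mathcal Z$, an AF subalgebra of a tracial completion, and a version of \cite{SG} that is uniform over traces. We do not recover their theorem.

Our proof never perturbs a generator. We fix a positive element $a$ with nearly uniform spectral distribution and view elements of $A$ as matrices indexed by the spectrum of $a$. Countably many entries in disjoint positions can be recovered exactly from $a$ and one further self-adjoint element. We show that a single row has room to approximate any finite subset of its diagonal block. An induction over the rows then gives all of $A$. The passage from Theorem~\ref{thm:SG} to Theorem~\ref{thm:main} therefore needs no Baire argument, no real rank zero, no structure theory of tracial completions, and no result from \cite{Ma} or \cite{ELN}.

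Several of the ideas are borrowed. Gluing tracial generators by CPoU is Ma's idea, and is an instance of the local-to-global method of \cite{CETWW,TC}. Comparison is used to store tracially small errors in \cite{ELN} and \cite{BCC}. Packing many elements into the entries of one matrix is classical; see \cite{OZ,S,TW}.

\subsection*{Outline of the paper}
Section~\ref{sec:traces} uses CPoU twice, to find a nearly uniformly distributed element and to approximate finite sets tracially by functions of three elements. Section~\ref{sec:final} uses comparison to build the generator, which completes the proof on the same footing as \cite{Ma}. Appendix~\ref{sec:factor} proves the factor case of Theorem~\ref{thm:SG} from published results. A reader who grants \cite{SG} can skip it.

\section{Uniform approximation in traces}\label{sec:traces}
Matrix algebras are singly generated. So in Sections~\ref{sec:traces} and~\ref{sec:final}, $A$ is an infinite-dimensional algebra as in Theorem~\ref{thm:main}, and $X=T(A)$. The notation $C^*(\,\cdot\,)$ does not adjoin a unit.

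Put $\norm{x}_{2,\tau}=\tau(x^*x)^{1/2}$ and $\norm{x}_{2,X}=\sup_{\tau\in X}\norm{x}_{2,\tau}$. For a free ultrafilter $\omega$, let
\[
 A^\omega=\ell^\infty(A)/\{(x_n):\lim_\omega\norm{x_n}_{2,X}=0\},
 \qquad \norm{(x_n)}_{2,\omega}=\lim_\omega\norm{x_n}_{2,X}.
\]
Thus $\norm{\cdot}_{2,\omega}$ is the supremum of $\norm{\cdot}_{2,\rho}$ over the limit traces $\rho((x_n))=\lim_\omega\tau_n(x_n)$, $\tau_n\in X$. The algebra $A^\omega$ is also the tracial ultrapower of the uniform tracial completion of $A$. Hence the definition of CPoU \cite[Section 6]{TC} gives the following. If $e_1,\dots,e_L\in A_+$ and $\delta>\sup_{\tau\in X}\min_l\tau(e_l)$, there are projections $p_1,\dots,p_L\in A^\omega\cap A'$ with
\begin{equation}\label{eq:cpou}
 \sum_lp_l=1,\qquad \rho(p_le_l)\leq\delta\rho(p_l)\quad\text{for all $l$ and all limit traces }\rho.
\end{equation}

\begin{lemma}\label{lem:glue}
Let $\varepsilon>0$. Suppose that for each $\tau\in X$ we are given $y_1^\tau,\dots,y_m^\tau\in A$ with $\sum_i\norm{y_i^\tau}_{2,\tau}^2<\varepsilon^2$. Then there are $\tau_1,\dots,\tau_L\in X$ and projections $p_1,\dots,p_L\in A^\omega\cap A'$ with sum $1$ such that $\norm{\sum_lp_ly_i^{\tau_l}}_{2,\omega}<\varepsilon$ for every $i$.
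\end{lemma}
\begin{proof}
Let $e_\tau=\sum_i|y_i^\tau|^2$. The open sets $\{\tau'\in X:\tau'(e_\tau)<\varepsilon^2\}$ cover $X$. By compactness there are $\tau_1,\dots,\tau_L$ and $\delta$ with $\max_{\tau\in X}\min_l\tau(e_{\tau_l})<\delta<\varepsilon^2$. The projections from \eqref{eq:cpou} satisfy $\norm{\sum_lp_ly_i^{\tau_l}}_{2,\rho}^2\leq\sum_l\rho(p_le_{\tau_l})\leq\delta$ for every limit trace $\rho$.
\end{proof}

Write $\mu_{s,\tau}$ for the spectral measure of $s\in A_\sa$ with respect to $\tau$, and $|I|$ for the length of an interval $I$.

\begin{lemma}\label{lem:uniform}
For every $\eta>0$ there is a positive contraction $s\in A$ such that $\bigl|\mu_{s,\tau}(I)-|I|\bigr|<\eta$ for all intervals $I\subset[0,1]$ and all $\tau\in X$.
\end{lemma}
\begin{proof}
Let $\chi(t)=e^{2\pi\ii t}$ and, for $n\geq2$,
\[
 \Delta_n(s,t)=\chi(t)^*\chi(s)\chi(t)-\chi(1/n)\chi(s).
\]
Since $A$ has no finite-dimensional representations, each $\pi_\tau(A)''$ is of type $\mathrm{II}_1$ and contains a unital copy of $M_n$. Logarithms of the clock and shift matrices give two positive contractions in $M_n$ at which $\Delta_n$ vanishes. By Kaplansky's density theorem, there are positive contractions $s^\tau,t^\tau\in A$ with $\norm{\Delta_n(s^\tau,t^\tau)}_{2,\tau}<n^{-2}$. Apply Lemma~\ref{lem:glue} to these errors. We have
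\[
 \Delta_n\Bigl(\sum_lp_ls^{\tau_l},\sum_lp_lt^{\tau_l}\Bigr)=\sum_lp_l\Delta_n(s^{\tau_l},t^{\tau_l}).
\]
Lifting the two arguments and choosing a coordinate, we get positive contractions $s_n,t_n\in A$ with $\norm{\Delta_n(s_n,t_n)}_{2,X}<n^{-2}$.

Unitaries satisfy $\norm{v^k-w^k}_{2,\tau}\leq k\norm{v-w}_{2,\tau}$. Therefore
\[
 |1-\chi(k/n)|\cdot|\tau(\chi(s_n)^k)|\leq k/n^2\qquad(k\geq1,\ \tau\in X),
\]
and $\sup_\tau|\tau(\chi(s_n)^k)|\to0$ for each $k\geq1$. So for any sequence $\tau_n\in X$, the distributions of $\chi(s_n)$ under $\tau_n$ converge weakly to Haar measure on the circle. Haar measure has no atoms, so the convergence is uniform over arcs, including single points. Hence $s=s_n$ works for large $n$.
\end{proof}

In the next proposition, what matters is that the number three does not depend on $D$, $m$ or $\varepsilon$.

\begin{proposition}\label{prop:three}
Let $D\subset A$ be a hereditary $C^*$-subalgebra, $x_1,\dots,x_m\in D_\sa$, and $\varepsilon>0$. There are $h_1,h_2,h_3\in D_+$ and self-adjoint $c_1,\dots,c_m\in C^*(h_1,h_2,h_3)$ with $\norm{x_i-c_i}_{2,X}<\varepsilon$ for every $i$.
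\end{proposition}
\begin{proof}
Fix $\tau\in X$. By Theorem~\ref{thm:SG}, the weak closure of $\pi_\tau(D)$ has two self-adjoint generators. Adding multiples of its unit makes them positive and invertible, and then the polynomials in them without constant term are strongly dense. Approximate each $\pi_\tau(x_i)$ by such a polynomial, and then approximate the generators by Kaplansky's theorem. This gives $h_1^\tau,h_2^\tau\in D_+$ and $c_i^\tau\in C^*(h_1^\tau,h_2^\tau)$ with $\sum_i\norm{x_i-c_i^\tau}_{2,\tau}^2<\varepsilon^2$.

Apply Lemma~\ref{lem:glue} to $y_i^\tau=x_i-c_i^\tau$, and put
\[
 H_1=\sum_lp_lh_1^{\tau_l},\qquad H_2=\sum_lp_lh_2^{\tau_l},\qquad
 G=H_1+H_2,\qquad H_3=\sum_l l\,p_lG.
\]
The algebra $C=C^*(H_1,H_2,H_3)$ contains $H_3^jG^{L-j}=\sum_l l^jp_lG^L$ for $0\leq j<L$. Inverting a Vandermonde matrix shows that it contains each $p_lG^L$. For $j=1,2$ we have $0\leq H_j\leq G$, so
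\[
 p_lh_j^{\tau_l}=p_lH_j=\lim_n\,(p_lG^L)^{1/n}H_j\in C.
\]
Hence $\sum_lp_lc_i^{\tau_l}\in C$. So there are noncommutative polynomials $P_i$ without constant term such that $\norm{x_i-P_i(H_1,H_2,H_3)}_{2,\omega}<\varepsilon$.

Each $H_j$ is a sum of elements $p_ly=y^{1/2}p_ly^{1/2}$ with $y\in D_+$. As $D$ is hereditary, $H_j$ is represented by a bounded sequence in $D_+$. Let $(h_1,h_2,h_3)$ be a coordinate at which the $m$ estimates hold, and let $c_i$ be the real part of $P_i(h_1,h_2,h_3)$.
\end{proof}

\section{Spectral blocks and the norm generator}\label{sec:final}
Let $a\in A_+$. For a bounded open interval $U$, let $f_U\in A_+$ be the function $t\mapsto\dist(t,\R\setminus U)$ applied to $a$, so that $d_\tau(f_U)=\mu_{a,\tau}(U)$. The \emph{block} over a rectangle $U\times V$ is
\[
 A(U,V)=\overline{f_UAf_V}.
\]
The diagonal block $A(U,U)$ is a hereditary subalgebra, and $y\precsim f_U$ for every $y\in A(U,U)_+$. Call a family of rectangles $U_n\times V_n$ \emph{separated} if they are pairwise disjoint and none of them meets any of the reflections $V_m\times U_m$.

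\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item Let $z_n\in A(U_n,V_n)$ for a countable separated family of rectangles. Then the $C^*$-algebra generated by $1$, $a$ and all the $z_n$ is singly generated.
\item If $y\in A(U,U)_+$ and $y\precsim f_V$, then $y$ is a norm limit of elements $zz^*$ with $z\in A(U,V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $\lambda_n>0$ with $\sum_n\lambda_n\norm{z_n}<\infty$, and put $b=\sum_n\lambda_n(z_n+z_n^*)$. Disjoint intervals give orthogonal elements $f_U$, so
\[
 f_{U_n}^{1/k}\,b\,f_{V_n}^{1/k}=\lambda_nf_{U_n}^{1/k}z_nf_{V_n}^{1/k}\longrightarrow\lambda_nz_n\qquad(k\to\infty).
\]
Since $1\in C^*(1+a)$, the element $1+a+\ii b$ is a generator.

(2) We have $y^{1/3}\precsim f_V^2$, so $r_nf_V^2r_n^*\to y^{1/3}$ for some $r_n\in A$. Take $z=y^{1/3}r_nf_V$ with $n$ large.
\end{proof}

We now choose $a$. The number $50$ merely leaves enough room for the intervals used below.

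\begin{lemma}\label{lem:a}
There is $a\in A$ with $0\leq a\leq50$ such that $\sigma(a)\cap(8,9)$ is infinite and, for open intervals $U,V$ with integer endpoints,
\begin{equation}\label{eq:length}
 |U\cap[0,50]|<|V\cap[0,50]|\quad\Longrightarrow\quad f_U\precsim f_V.
\end{equation}
\end{lemma}
\begin{proof}
Let $a=50s$, with $s$ from Lemma~\ref{lem:uniform} for $\eta=1/100$. Then $50\mu_{a,\tau}(U)$ differs from $|U\cap[0,50]|$ by less than $1/2$. So \eqref{eq:comparison} gives \eqref{eq:length}, and $\sigma(a)$ meets $(8,9)$.

If $\sigma(a)\cap(8,9)$ is finite, let $p\in A$ be the spectral projection of one of its points. As $A$ is simple, unital and infinite-dimensional, $pAp$ is infinite-dimensional. It therefore contains a positive element $h$ with infinite spectrum. Replace $a$ by $a+\lambda h$ with $\lambda>0$ small. This does not change $\mu_{a,\tau}(U)$ when $U$ has integer endpoints.
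\end{proof}

Fix this $a$, and put
\[
 U_0=(41,51),\qquad V_1=(10,20),\qquad V_2=(20,30),\qquad V_3=(30,40).
\]
Choose pairwise disjoint open intervals $U_1,U_2,\dots,V_4,V_5,\dots$ inside $(8,9)$, each meeting $\sigma(a)$. The rectangles $U_k\times V_j$, for $k\geq0$ and $j\geq1$, form a separated family in $(7,\infty)^2$. All $f_{U_k}$ and $f_{V_j}$ are nonzero. Since $f_{U_k}\leq f_{(8,9)}$ for $k\geq1$, condition \eqref{eq:length} gives
\begin{equation}\label{eq:wide}
 f_{U_k}\precsim f_{V_j}\qquad(k\geq0,\ j=1,2,3).
\end{equation}

The next lemma fills the row $U_k$. The three wide columns receive the elements of Proposition~\ref{prop:three}, and the narrow columns receive the errors.

\begin{lemma}\label{lem:row}
Let $k\geq0$, let $F\subset A(U_k,U_k)$ be finite, and let $\varepsilon>0$. There are $z_j\in A(U_k,V_j)$, $j\geq1$, such that every element of $F$ is within $\varepsilon$ in norm of $C^*(z_1,z_2,\dots)$.
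\end{lemma}
\begin{proof}
We may assume that $F=\{x_1,\dots,x_m\}$ consists of self-adjoint elements. Put $D=A(U_k,U_k)$ and $\delta=\varepsilon/2$. All traces on $A$ are faithful and $X$ is compact, so
\[
 \gamma=\min\{\tau(f_{V_j}):\tau\in X,\ 4\leq j\leq2m+3\}>0.
\]
Proposition~\ref{prop:three} gives $h_1,h_2,h_3\in D_+$ and self-adjoint $c_i\in C^*(h_1,h_2,h_3)$ with $\norm{x_i-c_i}_{2,X}^2<\delta^2\gamma$. Define further elements of $D_+$ by
\[
 h_{2i+2}=(x_i-c_i-\delta)_+,\qquad h_{2i+3}=(c_i-x_i-\delta)_+\qquad(1\leq i\leq m).
\]
Then $\norm{x_i-(c_i+h_{2i+2}-h_{2i+3})}\leq\delta$. So each $x_i$ is at distance less than $\varepsilon$ from a polynomial without constant term in $h_1,\dots,h_{2m+3}$.

We have $h_j\precsim f_{V_j}$ for every $j\leq 2m+3$. For $j\leq3$ this follows from \eqref{eq:wide}. For $j\in\{2i+2,2i+3\}$ it follows from \eqref{eq:comparison}, because Chebyshev's inequality and $\norm{f_{V_j}}\leq1$ give
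\[
 d_\tau(h_j)\leq\delta^{-2}\norm{x_i-c_i}_{2,\tau}^2<\gamma\leq d_\tau(f_{V_j})\qquad(\tau\in X).
\]
By Lemma~\ref{lem:blocks}(2), we can replace each $h_j$ in the polynomials by some $z_jz_j^*$ with $z_j\in A(U_k,V_j)$, keeping the distances below $\varepsilon$. Put $z_j=0$ for $j>2m+3$.
\end{proof}

To start the induction, we make $f_{U_0}$ full in a subalgebra, using only rectangles outside $(7,\infty)^2$.

\begin{lemma}\label{lem:start}
There are a finite separated family of rectangles $I_i\times J_i$, disjoint from $(7,\infty)^2$, and elements $v_i\in A(I_i,J_i)$, such that $f_{U_0}$ is full in the $C^*$-algebra $B_0$ generated by $1$, $a$ and the $v_i$.
\end{lemma}
\begin{proof}
Put $I_6=(-1,7)$ and $J_6=(42,50)$. For $7\leq i\leq41$ put
\[
 I_i=(i-1,i+1),\qquad J_i=\begin{cases}(0,3)&\text{if $i$ is even},\\(3,6)&\text{if $i$ is odd}.\end{cases}
\]
The rectangles $J_6\times I_6$ and $I_i\times J_i$, $i\geq7$, are pairwise disjoint, lie below the diagonal, and miss $(7,\infty)^2$. So the family is separated. By \eqref{eq:length} and Lemma~\ref{lem:blocks}(2), choose $v_i\in A(I_i,J_i)$ with $\norm{f_{I_i}-v_iv_i^*}<1/2$ for $6\leq i\leq 41$.

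Let $q$ be the quotient map of $B_0$ by the closed ideal generated by $f_{U_0}$, and let $K$ be the spectrum of $q(a)$. Then $K\subset[0,41]$. If $K$ misses $J_i$, then $q(v_i)=\lim_nq(v_if_{J_i}^{1/n})=0$, and so $\norm{q(f_{I_i})}<1/2$. This applies to $i=6$ and shows that $K$ misses $[0,13/2]$. It then applies to every $i\geq7$ and shows that $K$ misses $[i-1/2,i+1/2]$. Hence $K$ is empty and the quotient is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x_k)_{k\geq0}$ be dense in $A$. Starting from $B_0$, we construct algebras
\[
 B_{k+1}=C^*(B_k,z_{k1},z_{k2},\dots),\qquad z_{kj}\in A(U_k,V_j),
\]
such that $f_{U_{k+1}}$ is full in $B_{k+1}$ and $\dist(x_n,B_{k+1})<2^{-k}$ for $n\leq k$.

Suppose that $f=f_{U_k}$ is full in $B_k$, say $1=\sum_ir_ifs_i$ with finitely many $r_i,s_i\in B_k$. Every $x\in A$ can be written as
\[
 x=\sum_{i,j}r_i\,(fs_ixr_jf)\,s_j,\qquad fs_ixr_jf\in A(U_k,U_k).
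\]
So by Lemma~\ref{lem:row}, the $z_{kj}$ can be chosen to make $B_{k+1}$ approximate any given finite subset of $A$ as closely as we wish.

Since $A$ is simple, $1=\sum_ir_i'f_{U_{k+1}}s_i'$ for finitely many $r_i',s_i'\in A$. Take the finite set consisting of $x_0,\dots,x_k$ and all $r_i',s_i'$. If the approximation is close enough, then $\dist(x_n,B_{k+1})<2^{-k}$ for $n\leq k$, and the last sum remains invertible when $r_i',s_i'$ are replaced by their approximants in $B_{k+1}$. Thus $f_{U_{k+1}}$ is full in $B_{k+1}$, which completes the induction.

The union of the $B_k$ is dense, so $A$ is generated by $1$, $a$, the $v_i$ and the $z_{kj}$. The rectangles $I_i\times J_i$ miss $(7,\infty)^2$ and the rectangles $U_k\times V_j$ lie inside it, so together they form a separated family. By Lemma~\ref{lem:blocks}(1), $A$ is singly generated.
\end{proof}

\appendix
\section{The factor case of Theorem~\ref{thm:SG}}\label{sec:factor}
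The argument below is that of \cite{SG}, including the long word, the perturbation and the use of Baire's theorem. The one substantive change is in the error estimate: we factor a conditional expectation, where \cite{SG} bounds a power series by Haagerup's inequality.

Let $(M,\tau)$ be a $\mathrm{II}_1$ factor with separable predual. We use two theorems of Popa. First, $M$ contains a hyperfinite $\mathrm{II}_1$ subfactor $R$ with $R'\cap M=\C1$ \cite{P81}. Second, for such an $R$ and any $\norm{\cdot}_2$-separable von Neumann subalgebra $N\subset M^\omega$, there is a Haar unitary in $R^\omega$ that is free from $N$; see \cite{P95} and \cite[Theorem 0.1(a)]{P14}.

\begin{lemma}\label{lem:jump}
Let $u\in M$ be a unitary, let $x\in M$ be a nonzero contraction, and put $t=\norm{x}_2^2/20$. There are unitaries $u'\in M$, arbitrarily $\norm{\cdot}_2$-close to $u$, such that $|\tau(x^*w')|>9t^2$ for some unitary $w'\in W^*(R,u')$.
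\end{lemma}
\begin{proof}
Fix $n\geq1$. Choose Haar unitaries $v_0,\dots,v_n\in R^\omega$ such that $M,v_0,\dots,v_n$ are free. Put $g_k=v_0uv_1\cdots uv_k$ and $w=g_n$. A Haar unitary that is free from an algebra keeps both properties when it is multiplied by a unitary of that algebra. So the $g_k$ are Haar unitaries and $M,g_0,\dots,g_n$ are free. Let $Q=W^*(M,w)$, let $E$ be the trace-preserving expectation onto $Q$, and set
\[
 y=t(xw^*+wx^*),\qquad h=\frac1n\sum_{j<n}g_j^*yg_j,\qquad h_k=g_khg_k^*,\qquad u'=e^{\ii h}u.
\]
Then $y\in Q_\sa$, $\tau(y)=0$, $\norm y\leq2t$, and
\[
 w':=v_0u'v_1\cdots u'v_n=e^{\ii h_0}\cdots e^{\ii h_{n-1}}w.
\]

The conjugates of $Q$ by the elements of the free group $\langle g_0,\dots,g_{n-1}\rangle$ form a free family. The elements $g_kg_j^*$ of this group, for $j\neq k$, are distinct and nontrivial. Let $Q_k$ be generated by the conjugates of $Q$ by $g_kg_j^*$, where $j<n$ and $j\neq k$. Then $Q,Q_0,\dots,Q_{n-1}$ are free, and $h_k-y/n\in Q_k$. Hence $h_0,\dots,h_{n-1}$ are free with amalgamation over $Q$, and
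\[
 E(w')=a_0\cdots a_{n-1}w,\qquad\text{where }a_k=E(e^{\ii h_k}).
\]
Freeness also gives
\[
 E(h_k)=y/n,\qquad E(h_k^2)=\bigl(y^2+(n-1)\tau(y^2)\bigr)/n^2\leq4t^2/n.
\]
In particular $\norm{u'-u}_2\leq\norm h_2\leq2t/\sqrt n$.

Write $e^{\ii h_k}=1+\ii h_k+h_k\phi(h_k)h_k$ with $|\phi|\leq1/2$. The completely positive map $z\mapsto E(h_kzh_k)$ has norm $\norm{E(h_k^2)}$. So $\norm{a_k-1-\ii y/n}\leq2t^2/n$, and $\norm{a_k-1}\leq4t/n$. The $a_k$ are contractions, and
\[
 a_0\cdots a_{n-1}-1=\sum_k(a_k-1)+\sum_k(a_0\cdots a_{k-1}-1)(a_k-1).
\]
It follows that $\norm{a_0\cdots a_{n-1}-1-\ii y}\leq2t^2+\sum_{k<n}k(4t/n)^2\leq10t^2$. Since $w$ is a Haar unitary free from $M$, we have $\tau(x^*w)=\tau(x^*wx^*w)=0$. Therefore
\[
 |\tau(x^*w')|=|\tau(x^*E(w'))|\geq|\tau(x^*(1+\ii y)w)|-10t^2=t\norm x_2^2-10t^2=10t^2.
\]
Take $n$ large, represent the $v_k$ and $u'$ by sequences of unitaries in $R$ and $M$ respectively, and choose a suitable coordinate.
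\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SG} for $\mathrm{II}_1$ factors]
For $x\in M$, let $\varphi_x(u)$ be the $\norm{\cdot}_2$-distance from $x$ to $W^*(R,u)$. The unitary group of $M$ is complete in $\norm{\cdot}_2$, and $\varphi_x$ is an infimum of continuous functions on it. So $\varphi_x$ is upper semicontinuous, and its points of continuity form a dense $G_\delta$ set. Since $|\varphi_x-\varphi_{x'}|\leq\norm{x-x'}_2$ and $M$ is $\norm{\cdot}_2$-separable, there is a unitary $u$ at which every $\varphi_x$ is continuous.

If $W^*(R,u)\neq M$, choose a nonzero contraction $x\in M$ orthogonal to it. Then $\varphi_x(u)=\norm x_2$, while Lemma~\ref{lem:jump} gives $u'$ arbitrarily close to $u$ with $\varphi_x(u')^2\leq\norm x_2^2-81t^4$. This contradicts continuity, so $M=W^*(R,u)$.

The factor $R$ has two self-adjoint generators \cite{SS}, and $W^*(u)$ has one. So every $\mathrm{II}_1$ factor with separable predual is generated by three positive contractions. Write $M=M_2(N)$, and let $k_1,k_2,k_3$ be such generators of $N$. Then $M$ is generated by
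\[
 \begin{pmatrix}k_1&0\\0&k_2+2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}k_3&1\\1&0\end{pmatrix},
\]
since the first gives the diagonal matrix units and the second then gives the off-diagonal ones.
\end{proof}

\end{document}
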